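\documentclass[pra,twocolumn,amsfonts,floatfix]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ts}{\mathrm{s}}
\newcommand{\ti}{\mathrm{i}}
\newcommand{\tp}{\mathrm{p}}
\newcommand{\gc}{\gamma_{\mathrm{c}}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exactly optimal poling and focusing for bright collection of\\
narrow-band photon pairs into single-mode fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how efficiently photon pairs from colinear downconversion
in a bulk crystal can be coupled into single-mode fibers, and what a
given efficiency costs in brightness. In the paraxial, first-order
quasi-phase matched model we solve the problem exactly over all poling
profiles and all coaxial circular Gaussian beams. The optimal crystal
keeps a 50\% duty cycle and has an explicit chirp of the period. It
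couples 99.6\% of the pairs at a higher spectral brightness than a
uniform crystal has at its 82\% optimum, and 99.99\% at 71\% of that
brightness. The best value we know of in earlier work is about 99\%.
Allowing also pump and collection modes of arbitrary shape, we prove
that the largest Boyd--Kleinman factor compatible with a pair loss
$\varepsilon$ is asymptotically $\pi^3/[2e\ln(1/\varepsilon)]$. With a
continuous-wave pump and a filter that passes nearly all coupled pairs,
the same crystals approach the maximal fiber-coupled pair rate and unit
heralding efficiency simultaneously.
\end{abstract}

\maketitle

\section{Introduction}

Most photon-pair sources for quantum communication use spontaneous
parametric downconversion (SPDC) in a poled crystal, followed by one
single-mode fiber for each photon. Such a source should deliver many
pairs per unit of pump power and bandwidth. It should also lose few of
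the pairs it creates, since a photon whose partner has missed the fiber
gives a false herald. A bulk crystal emits into many transverse modes,
and the two demands are in conflict.

This article finds the exact compromise between them. We treat the
poling profile as a free function, restricted only by the length of the
crystal and the strength of its nonlinearity, and optimize it together
with the beams.

Boyd and Kleinman \cite{BK68} found the focusing that maximizes the
conversion in a uniform crystal. Ljunggren and Tengner \cite{LT05} posed
the corresponding problem for the pair coupling $\gc$, the fraction of
narrow-band pairs that enter both fibers. They showed numerically that
the optimum lies at a fixed ratio $\xi=L/z_R$ of crystal length to
Rayleigh range, and reported $\gc\approx97\%$. A later closed-form
treatment gave 82\% for a uniform crystal at perfect phase matching
\cite{Palacios11}, which is also the value in our model. Smirr
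\textit{et al.} \cite{Smirr13} included detuning and general pump
profiles. The highest pair coupling that we know of is due to
Baghdasaryan \textit{et al.} \cite{BSF23}, who obtained 97\% with a
Gaussian nonlinearity profile and about 99\% with a numerically
optimized real profile. These profiles weaken the nonlinearity over most
of the crystal, and the limit on coupling and its necessary price were
left undetermined.

Without a spectral filter, Bennink \cite{Bennink10} showed that the
pair rate into Gaussian modes has a ceiling independent of $L$, and that
high heralding efficiency is available only far below it; see
Ref.~\cite{Dixon14} for measurements. According to
Sevilla-Guti\'errez \textit{et al.} \cite{SG26a,SG26b}, a heralding
efficiency above 97\% leaves less than 8\% of the maximal rate, and
Gaussian apodization does not help. Their two-crystal interferometer
reaches 99\% at about 40\% of the single-crystal maximum \cite{SG26b}.

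Several of our ingredients have precedents. Poling that compensates the
Gouy phase is known from frequency doubling \cite{LS07,Major08}, and is
the brightest end of the family found here. Detuning the ends of a
grating is a known form of apodization \cite{Phillips13}. The use of
outer functions in constrained extremal problems is standard in the
theory of Hardy spaces \cite{Akopyan16,BLS18}. To our knowledge, the
optimal profile, the resulting trade-off, and the limit for arbitrary
modes are new.

Section~\ref{sec:theory} defines the model and the figures of merit.
Section~\ref{sec:pred} states the results for Gaussian modes
(\ref{sec:gauss}), arbitrary modes (\ref{sec:any}), and finite bandwidth
(\ref{sec:band}). Section~\ref{sec:exp} concerns real crystals, and
Section~\ref{sec:concl} concludes. The proofs are in the appendices. We
report no measurements or simulations.

\section{Theoretical description}
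\label{sec:theory}

\subsection{The two-photon amplitude}

A monochromatic pump (p) creates a distinguishable signal (s) and idler
(i) along the $z$-axis. We assume low gain, paraxial beams, and no
walk-off. As in Ref.~\cite{LT05} we keep the first Fourier order of the
grating, but we give it a variable amplitude,
\begin{equation}
\chi^{(2)}(z)\propto g(z)\,e^{-iKz},\qquad |g(z)|\le1 ,
\label{eq:g}
\end{equation}
with $g=0$ outside a crystal of length $L$. We call such a $g$
admissible. Uniform poling is $g=1$. The duty cycle sets $|g|$, and a
displacement of the domain walls sets the phase of $g$.

In terms of the transverse wave vectors, the two-photon amplitude is the
pump angular spectrum at $\bm q_\ts+\bm q_\ti$ multiplied by
$\Phi(\kappa+\nu)$ \cite{LT05,Smirr13}, where
\begin{align}
\Phi(\kappa)&=\int g(z)\,e^{i\kappa z}\,\ud z,\\
\kappa&=\frac{|\bm q_\ts|^2}{2k_\ts}+\frac{|\bm q_\ti|^2}{2k_\ti}
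-\frac{|\bm q_\ts+\bm q_\ti|^2}{2k_\tp}.
\end{align}
The detuning $\nu=k_\tp-k_\ts-k_\ti-K$ labels the signal frequency. A
fixed detuning can be absorbed into $g$, so an optimization over $g$
includes temperature tuning.

Put $\bm y_j=\bm q_j/\sqrt{k_j}$ and $t=k_\ts/(k_\ts+k_\ti)$, and rotate
to the coordinates
\begin{equation}
\begin{split}
\bm Y&=\sqrt t\,\bm y_\ts+\sqrt{1-t}\,\bm y_\ti,\\
\bm y&=\sqrt{1-t}\,\bm y_\ts-\sqrt t\,\bm y_\ti .
\end{split}
\end{equation}
Then $\kappa=(|\bm y|^2+\delta|\bm Y|^2)/2$ with
$\delta=1-(k_\ts+k_\ti)/k_\tp$. We make the usual approximation
$\delta=0$ \cite{Bennink10,Palacios11}, and return to it in
Section~\ref{sec:exp}. Up to a factor that is independent of the design,
the state is
\begin{equation}
\Psi_\nu=\frac{1}{\sqrt{2\pi}}\,A(\bm Y)\,
\Phi\!\left(\tfrac12|\bm y|^2+\nu\right),
\label{eq:state}
\end{equation}
where $A$ is the normalized pump mode. At $\nu=0$ only the values of
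$\Phi$ at $\kappa\ge0$ are radiated.

\subsection{Brightness and coupling efficiencies}

Let $G_\ts$ and $G_\ti$ be the normalized fiber modes, traced back to
the crystal. The spectral rates of created and of collected pairs are
\begin{equation}
N=\|\Psi_\nu\|^2=\int_\nu^\infty\!|\Phi|^2\,\ud\kappa,\quad
B=|\av{G_\ts G_\ti|\Psi_\nu}|^2 .
\end{equation}
The rate of lost pairs is $U=N-B$. Until Section~\ref{sec:band} we take
a narrow filter at $\nu=0$, and our two figures of merit are
\begin{equation}
\gc=\frac BN,\qquad h=\frac{B}{4L}.
\end{equation}
The brightness $h$ is normalized to coincide with the Boyd--Kleinman
factor, whose maximum for a uniform crystal is 1.068 \cite{BK68}. The
single couplings $\gamma_{\ts,\ti}$ and the heralding efficiencies
$\gc/\gamma_{\ts,\ti}$ all lie between $\gc$ and 1.

\subsection{Gaussian modes}
\label{sec:modes}

A coaxial circular Gaussian beam has the angular spectrum
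$\exp(-b_j|\bm q|^2/2k_j)$. The real part of $b_j$ is the Rayleigh range
in the crystal, and the imaginary part fixes the focal position. Define
\begin{equation}
\phi_b(\kappa)=\sqrt{2\,\mathrm{Re}\,b}\;e^{-b\kappa},\qquad\kappa>0 .
\end{equation}
For any three such beams, $\int A^*G_\ts G_\ti\,\ud^2Y$ is a circular
Gaussian in $\bm y$, and its norm is at most 1 by the Cauchy--Schwarz
inequality. Hence, for some $b$,
\begin{equation}
B\le|\av{\phi_b|\Phi}|^2 ,
\label{eq:matched}
\end{equation}
with the inner product of $L^2(0,\infty)$. Equality holds if all three
beams have this same parameter $b$. Since $N$ does not depend on the
beams, matching them in this way can lower neither $\gc$ nor $h$.

We therefore use matched beams, put the origin at their focus, and
measure lengths in units of $z_R$. This leaves $\gc$ and $h$ unchanged.
The crystal is then an interval of length $\xi$, and
\begin{equation}
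B=2\left|\int\frac{g(z)\,\ud z}{1-iz}\right|^2,\qquad h=\frac B{4\xi}.
\label{eq:B}
\end{equation}

Two benchmarks follow for a centered crystal. A real $g$ has
$N=\pi\int g^2\,\ud z$, so uniform poling gives
$\gc=(8/\pi\xi)\arctan^2(\xi/2)$. The maximum is 82.2\%, at $\xi=2.78$.
For any real $g$, the Cauchy--Schwarz inequality applied to its even and
odd parts gives
\begin{equation}
\gc\le\frac2\pi\left[\arctan\frac\xi2+\frac{2\xi}{4+\xi^2}\right],
\label{eq:real}
\end{equation}
with equality for the Lorentzian $g=1/(1+z^2)$. At the focusing used in
Ref.~\cite{BSF23}, $\xi=7.34$, this bound is 99.2\%. The 99\% found
there is thus close to the limit for real profiles at that focusing.

\section{Analytical predictions}
\label{sec:pred}

\subsection{Pair coupling with Gaussian modes}
\label{sec:gauss}

For a design parameter $\sigma>0$, let
\begin{equation}
\rho(z)=\arsinh\!\left(\sigma\sqrt{1+z^2}\right),\qquad|z|<\xi/2,
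\label{eq:rho}
\end{equation}
and $\rho=0$ elsewhere. Define the two averages
\begin{equation}
u=\frac1\pi\int_{-\infty}^\infty\frac{\rho\,\ud z}{1+z^2},\qquad
v=\frac1\pi\int_{-\infty}^\infty\frac{e^{-2\rho}\,\ud z}{1+z^2}.
\label{eq:uv}
\end{equation}
Inside the crystal, take the profile $g=e^{i\vartheta}$ with
\begin{equation}
\vartheta(z)=-\arctan z+\frac1\pi\,\mathrm{P}\!\!\int
\frac{\rho(z')\,\ud z'}{z-z'},
\label{eq:design}
\end{equation}
where P denotes the principal value. Appendix~\ref{app:opt} proves the
following.

\medskip\noindent\textbf{Result 1.}
\textit{With matched beams focused at the center of the crystal, the
profile (\ref{eq:design}) gives}
\begin{equation}
h=\frac{\pi^2\sinh^2u}{2\xi\sigma^2},\qquad
\beta\equiv\frac1{\gc}-1=\frac{v-e^{-2u}}{4\sinh^2u}.
\label{eq:front}
\end{equation}
\textit{At the same $\xi$, no admissible profile and no position of the
common focus gives a larger $\gc$ at equal or higher $h$. As $\sigma$
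runs from $0$ to $\infty$, $h$ takes every value between its largest
possible value, $(2/\xi)\arsinh^2(\xi/2)$, and $0$.}
\medskip

Together with Eq.~(\ref{eq:matched}), this solves the Gaussian problem.
Whatever its poling, three waists, and three focal positions, a source
is equalled or surpassed in both $\gc$ and $h$ by a member of the
family $(\xi,\sigma)$, the limit $\sigma\to0$ included. In particular,
it is never necessary to reduce $|g|$.

\begin{table}[t]
\caption{Pair loss and brightness. The last five rows follow from
Eq.~(\ref{eq:front}) and the series (\ref{eq:series}), for
$\arctan(\xi/2)=75^\circ$, $80^\circ$, $80^\circ$, $82.5^\circ$, and
$85^\circ$; they are not optimized over $\xi$. For the Gaussian profile
$g=\exp(-16z^2/L^2)$, $\gc$ is taken from Ref.~\cite{BSF23} and $h$
follows from $N=\pi\int g^2\,\ud z$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Profile & $\xi$ & $\sigma$ & $1-\gc$ & $h$\\ \hline
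Uniform & 2.78 & & 0.178 & 0.645\\
Gaussian & 6 & & 0.03 & 0.24\\
Lorentzian & 7.34 & & $7.9\times10^{-3}$ & 0.165\\ \hline
Eq.~(\ref{eq:design}) & 7.46 & 2 & $8.1\times10^{-3}$ & 0.728\\
 & 11.34 & 2 & $4.1\times10^{-3}$ & 0.683\\
 & 11.34 & 4 & $1.2\times10^{-3}$ & 0.591\\
 & 15.19 & 12 & $1.0\times10^{-4}$ & 0.461\\
 & 22.86 & 100 & $9.2\times10^{-7}$ & 0.327
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} lists some members of the family. The loss of a uniform
crystal can be cut more than forty-fold while the brightness rises. At
nearly the same focusing and coupling as the Lorentzian of
Eq.~(\ref{eq:real}), the chirped crystal is more than four times
brighter.

The profile has a simple interpretation. For $\sigma\to0$ it compensates
the Gouy phase, $\vartheta=-\arctan z$. For large $\sigma$ and $\xi$,
\begin{equation}
\vartheta\approx-2\arctan z+\frac{\ln2\sigma}{\pi}
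\ln\frac{\xi+2z}{\xi-2z},
\end{equation}
so the Gouy phase enters twice. Now $e^{-2i\arctan z}=2/(1+iz)-1$. The
first term gives $\Phi=4\pi e^{-\kappa}$ for $\kappa>0$, which is
exactly the fiber mode. The constant term radiates only because the
crystal has end faces. The logarithm suppresses this radiation by
detuning the ends toward the side on which no direction is phase
matched.

\subsection{Pair coupling with arbitrary modes}
\label{sec:any}

Shaping the pump can improve the single-mode character of the emission
\cite{BSF23}, so it is natural to ask for a limit that holds for all
beams. Let $h^\star(\varepsilon)$ be the supremum of $h$ over all
admissible $g$ and all normalized $A$, $G_\ts$, and $G_\ti$ for which
$\gc\ge1-\varepsilon$.

\medskip\noindent\textbf{Result 2.}
\textit{For any fixed ratio $k_\ts/k_\ti$, as $\varepsilon\to0$,}
\begin{equation}
h^\star(\varepsilon)=\frac{\pi^3}{2e}\,
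\frac{1+o(1)}{\ln(1/\varepsilon)} .
\label{eq:law}
\end{equation}
\textit{This is attained by Eq.~(\ref{eq:design}) with Gaussian beams,
$\xi=(4/\pi)\ln(1/\varepsilon)$, and $\sigma=\varepsilon^{-1/2}$.}
\medskip

Appendix~\ref{app:limit} proves Eq.~(\ref{eq:law}) for Gaussian beams,
and Appendix~\ref{app:any} extends the upper bound to all modes. The
loss can thus be made exponentially small in $1/h$, and no beam shaping
improves the constant in the exponent. Also, the optimal focusing is no
longer a fixed number, but grows slowly with the required efficiency.

\subsection{Photon rate and bandwidth}
\label{sec:band}

We now take $\nu$ to vary linearly with the signal frequency and neglect
the frequency dependence of the modes, as in Ref.~\cite{Bennink10}. For
an ideal filter that passes $0\le\nu\le W/z_R$, the collected rate and
the pair coupling are
\begin{equation}
R=\int B\,\ud\nu,\qquad\Gamma=R\Big/\!\int N\,\ud\nu ,
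\end{equation}
with both integrals taken over the passband. For every admissible $g$,
all modes, and any filter,
\begin{equation}
R\le R_{\max}=4\pi^2 .
\label{eq:ceiling}
\end{equation}
This is Bennink's ceiling. Its validity for all modes is a form of the
bilinear estimate of Ozawa and Tsutsumi \cite{OT98}, and
Appendix~\ref{app:band} includes the short proof.

\medskip\noindent\textbf{Result 3.}
\textit{Let $\Theta=\sqrt{1-e^{-2W}}-2\sqrt\beta$ be positive. Then the
source of Result 1 has}
\begin{equation}
\frac{R}{R_{\max}}\ge\Theta^2\,\frac{\sinh^2u}{4\sigma^2},\qquad
\frac1\Gamma-1\le\frac{2W\beta}{\Theta^2}.
\label{eq:band}
\end{equation}
\textit{In particular, with $\sigma=\xi$ and $W=\ln\xi$,}
\begin{equation}
\frac R{R_{\max}}=1-O\!\left(\frac{\ln\xi}{\xi}\right),\quad
\Gamma=1-O\!\left(\frac{\ln\xi}{\xi^2}\right).
\label{eq:both}
\end{equation}

The heralding efficiency is at least $\Gamma$. The maximal rate and
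perfect heralding can therefore be approached in one and the same
crystal. For $W=2.5$, the choice $\xi=38.2$, $\sigma=3$ guarantees
$R>0.62R_{\max}$ and $\Gamma>99.7\%$. The choice $\xi=114.6$, $\sigma=4$
guarantees $R>0.82R_{\max}$ and $\Gamma>99.96\%$.

Both examples exceed, in rate and in heralding, the point of 40\% and
99\% reported for two crystals \cite{SG26b}. The comparison is not
entirely like for like. That scheme needs no filter, accepts a pulsed
pump, and at lower heralding efficiency exceeds the single-pass ceiling.
Ours needs the filter, because rates integrated over all $\nu$ depend
only on $|g|$. The chirp moves the coupled pairs to $\nu>0$ and leaves
the multimode light at $\nu<0$, where the filter removes it at little
cost in coincidences.

\section{Experimental considerations}
\label{sec:exp}

The profile (\ref{eq:design}) is produced by placing the domain walls at
the zeros of $\cos(Kz-\vartheta)$. As an example, take the KTP crystal
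of Ref.~\cite{LT05}, with period $\Lambda=9.6\ \mu$m, and let $L=40$ mm
and $\xi=11.34$. Then $z_R=3.5$ mm, and near the focus the local period
changes by about one part in a thousand.

For this crystal $\delta=K/k_\tp\approx0.03$. Appendix~\ref{app:band}
shows that for any $0\le\delta<1$ the same design does not lose more
pairs than at $\delta=0$, and that $\sqrt B$ is multiplied by at least
\begin{equation}
\sqrt{1-\delta}-\sqrt{\frac{\delta\beta}{(1-\delta)(2-\delta)}} .
\label{eq:delta}
\end{equation}
The last five rows of Table~\ref{tab} therefore remain valid to within
6\% of the listed loss and brightness. We claim optimality only for
$\delta=0$.

At a distance $d$ from an end face, $\vartheta'$ is approximately
$\rho/\pi d$. For the designs in Table~\ref{tab} this reaches $K$ only
within the last period, where Eq.~(\ref{eq:g}) ceases to describe a real
grating. Changing $g$ on a total length $d$ changes $\Phi$ by at most
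$2d$. Within five times the divergence of the fiber mode,
$\kappa\le25/z_R$, the squared norm of that change is at most
$100d^2/z_R$. For the example above with $\sigma=4$ and $d=20\ \mu$m,
this is about $10^{-4}N$. Wide-angle emission from the faces and from
higher grating orders is outside the model, as are poling errors and
aberrations. The smallest losses in Table~\ref{tab} are thus limits of
the model, and not forecasts for present crystals.

\section{Concluding discussion}
\label{sec:concl}

The pair coupling of a bulk source has no ceiling below 100\% once the
poling period is allowed to vary. For Gaussian beams the best possible
relation between coupling and brightness is Eq.~(\ref{eq:front}), and a
pure chirp attains it. For arbitrary beams the price of a loss
$\varepsilon$ is a factor $\ln(1/\varepsilon)$ in spectral brightness,
with the sharp constant of Eq.~(\ref{eq:law}). With a suitable filter,
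the price in total rate can be made arbitrarily small.

We have not found the exact optimum over non-Gaussian modes at a fixed
$\varepsilon$. Pulsed pumping, for which a filter can itself separate a
photon from its partner, also remains to be treated.

\appendix

\section{The optimal profile}
\label{app:opt}

For $f\in L^2(0,\infty)$ and $\mathrm{Im}\,\zeta<0$, let
$\tilde f(\zeta)=\int_0^\infty f(\kappa)e^{-i\kappa\zeta}\,\ud\kappa$.
By the Paley--Wiener theorem \cite{Duren}, these transforms are exactly
the functions of the Hardy space $H^2$ of the lower half-plane. In terms
of their boundary values,
\begin{equation}
\|f\|^2=\frac1{2\pi}\int|\tilde f|^2\,\ud z,\qquad
\av{f|\Phi}=\int g\,\tilde f^{\,*}\,\ud z .
\label{eq:PW}
\end{equation}
We also have $\av{\phi_1|f}=\sqrt2\,\tilde f(-i)$ and
\begin{equation}
\tilde\Phi(\zeta)=i\int\frac{g(z)\,\ud z}{z-\zeta}.
\label{eq:cauchy}
\end{equation}

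\subsubsection*{A test function}
Let $J$ be any interval of length $\xi$. Let
$\rho_J=\arsinh(\sigma\sqrt{1+z^2})$ on $J$ and zero elsewhere, and
define $u_J$ and $v_J$ by Eq.~(\ref{eq:uv}). Symbols without the index
$J$ refer to the centered interval. Put
\begin{equation}
E_J(\zeta)=\exp\left[\frac1{\pi i}\int
\frac{\rho_J(z)\,\ud z}{z-\zeta}\right].
\end{equation}
This function is analytic off the closure of $J$. It is bounded, since
$\ln|E_J|$ is plus or minus the Poisson integral of $\rho_J$. From below
its boundary modulus is $e^{-\rho_J}$, and $|E_J(-i)|=e^{-u_J}$. Define
$\eta_J\in L^2(0,\infty)$ by
\begin{equation}
\tilde\eta_J(\zeta)=\frac\pi\sigma\,\frac{E_J(\zeta)}{1+i\zeta},
\end{equation}
and write $P=\pi^2/2\sigma^2$. Then
\begin{equation}
\|\eta_J\|^2=Pv_J,\qquad|\av{\phi_1|\eta_J}|=\sqrt P\,e^{-u_J}.
\label{eq:eta}
\end{equation}
On $J$ we have $\sqrt{1+z^2}=\sinh\rho_J/\sigma$, so that
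$|\tilde\eta_J|=P(1-e^{-2\rho_J})/[\pi(1+z^2)]$ there. Every admissible
profile $g'$ on $J$, with transform $\Phi'$, therefore obeys
\begin{equation}
|\av{\eta_J|\Phi'}|\le\int_J|\tilde\eta_J|\,\ud z=P(1-v_J).
\label{eq:dual}
\end{equation}

Next, let $m(\rho)$ be either $\rho$ or $2\rho+1-e^{-2\rho}$. Both are
concave, increasing, and zero at $\rho=0$. Hence $m(\rho)/\sinh^2\rho$
is decreasing. On $J$, the function
$m(\rho_J)/(1+z^2)=\sigma^2m(\rho_J)/\sinh^2\rho_J$ thus decreases with
$|z|$, and its integral is largest when $J$ is centered. This gives
\begin{equation}
u_J\le u,\qquad 2u_J-v_J\le2u-v .
\label{eq:center}
\end{equation}

\subsubsection*{The emitted state}
For the centered interval $\rho$ is even, so $E(\pm i)=e^{\pm u}$. By
the Plemelj formulas, the boundary values on the crystal from above and
below are
\begin{equation}
E_\pm=\exp[\pm\rho+i(\vartheta+\arctan z)] .
\end{equation}
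Consider
\begin{equation}
F(\zeta)=\frac\pi\sigma\,\frac{e^u-E(\zeta)}{1+i\zeta}.
\end{equation}
The pole at $\zeta=i$ cancels. So $F$ is bounded and analytic off the
crystal, and it vanishes at infinity. Its jump across the crystal is
\begin{equation}
F_--F_+=\frac{2\pi}{\sigma}\,\frac{\sinh\rho}{\sqrt{1+z^2}}\,
e^{i\vartheta}=2\pi g .
\end{equation}
By Cauchy's formula, $F$ equals the right-hand side of
Eq.~(\ref{eq:cauchy}). For $\kappa>0$ we conclude that
\begin{equation}
\Phi=\alpha\phi_1-\eta,\qquad\alpha=\sqrt P\,e^u .
\end{equation}
The collected amplitude is $c=\av{\phi_1|\Phi}=2\sqrt P\sinh u$. The
lost rate is the squared norm of the part of $\eta$ orthogonal to
$\phi_1$, namely $U=P(v-e^{-2u})$. With $B=c^2$ and $\beta=U/B$, this
proves Eq.~(\ref{eq:front}).

\subsubsection*{Optimality}
Let $g'$ be admissible on $J$, with its overall phase chosen so that
$c'=\av{\phi_1|\Phi'}\ge0$. Multiply $\eta_J$ by a phase so that
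$\av{\eta_J|\phi_1}>0$. Then
\begin{align}
(\alpha-c')^2+U'&=\|\alpha\phi_1-\Phi'\|^2\nonumber\\
&\ge2\,\mathrm{Re}\av{\eta_J|\alpha\phi_1-\Phi'}-\|\eta_J\|^2\nonumber\\
&\ge P\,(2e^{u-u_J}-2+v_J)\nonumber\\
&\ge P\,[2(u-u_J)+v_J]\nonumber\\
&\ge Pv=(\alpha-c)^2+U .
\end{align}
The third line uses Eqs.~(\ref{eq:eta}) and (\ref{eq:dual}), and the
last uses Eq.~(\ref{eq:center}). If $c'=c$, it follows that $U'\ge U$,
so the competitor does not have a larger $\gc$. If $c'>c$, we first
multiply $g'$ by $c/c'$, which keeps it admissible and does not change
its $\gc$.

By Eq.~(\ref{eq:B}), every profile has
$B\le2[\int_J(1+z^2)^{-1/2}\ud z]^2$, and hence
\begin{equation}
h\le(2/\xi)\arsinh^2(\xi/2)\le\xi/2 .
\label{eq:hmax}
\end{equation}
The first bound is attained only by the centered profile
$g=e^{-i\arctan z}$, up to a constant phase, which is the limit
$\sigma\to0$. For $\sigma\to\infty$, Eq.~(\ref{eq:ubounds}) below gives
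$h\to0$. Since $h$ is continuous in $\sigma$, Result 1 follows.

\subsubsection*{Evaluation}
Substitute $z=\tan\psi$. Let $\psi_0=\arctan(\xi/2)$ and
$\omega=2\psi_0/\pi$, and put
$C_n=(2/\pi)\int_0^{\psi_0}\cos^n\psi\,\ud\psi$. For $\sigma>1$, the
expansions of $\rho$ and $e^{-2\rho}$ in $\cos\psi/\sigma$ give
\begin{equation}
\begin{split}
u&=\omega\ln2\sigma+\ell+\frac{C_2}{4\sigma^2}-\frac{3C_4}{32\sigma^4}
+\frac{5C_6}{96\sigma^6}-\dots,\\
v&=1-\omega+\frac{C_2}{4\sigma^2}-\frac{C_4}{8\sigma^4}
+\frac{5C_6}{64\sigma^6}-\dots
\end{split}
\label{eq:series}
\end{equation}
Here, with $p=\pi/2-\psi_0$,
\begin{align}
\ell&=\frac2\pi\int_0^{\psi_0}\ln\sec\psi\,\ud\psi\nonumber\\
&=\ln2-\frac2\pi\Big[p-p\ln p+\frac{p^3}{18}+\dots\Big].
\end{align}
For all $\sigma>0$ we have
$2\sigma\sec\psi\le e^\rho\le(2\sigma+1)\sec\psi$, and so
\begin{equation}
(2\sigma)^\omega e^\ell\le e^u\le2(2\sigma+1)^\omega .
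\label{eq:ubounds}
\end{equation}

\section{The limit of small loss}
\label{app:limit}

Write $T=\ln(1/\varepsilon)$. For the design stated in Result 2,
$1-\omega=1/T+O(T^{-3})$ and $\ell\to\ln2$. Equation (\ref{eq:ubounds})
gives $e^u\sim4\sigma e^{-1/2}$. Then Eq.~(\ref{eq:front}) gives
$h\sim2\pi^2/(e\xi)=\pi^3/(2eT)$. Since $v\le1$, it also gives
$\beta\le[1+o(1)]\,e\varepsilon/16<\varepsilon$. This proves the lower
bound in Eq.~(\ref{eq:law}).

For the upper bound, take any source with matched Gaussian beams and
$U'/B'\le\varepsilon$. Using $U'/B'$ in place of $1-\gc$ does not affect
the leading order. Write $\Phi'=c'\phi_1+r$ with $c'\ge0$ and
$\|r\|\le c'\sqrt\varepsilon$. Take the inner product with $\eta_J$ and
use Eqs.~(\ref{eq:eta}), (\ref{eq:dual}), and (\ref{eq:center}). For
every $\sigma$ this gives
\begin{equation}
c'\,(e^{-u}-\sqrt\varepsilon)\le\sqrt P .
\end{equation}
Choose $2\sigma+1=\varepsilon^{-1/2}/T$. Then
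$\sqrt\varepsilon\,e^u\le2/T$ by Eq.~(\ref{eq:ubounds}), and
\begin{equation}
c'^2\le[1+o(1)]\,8\pi^2(2\sigma+1)^{-2(1-\omega)},
\end{equation}
uniformly in $\xi$. With $x=2/\xi$ and $T'=T-2\ln T$, this reads
\begin{equation}
h\le[1+o(1)]\,\pi^2x\exp\!\Big(-\frac{2T'}\pi\arctan x\Big).
\label{eq:hupper}
\end{equation}
There are three cases. If $x\ge T^2$, then $h\le T^{-2}$ by
Eq.~(\ref{eq:hmax}). If $T^{-1/2}\le x\le T^2$, then
$\arctan x\ge\pi/(4\sqrt T)$, and Eq.~(\ref{eq:hupper}) gives
$h=o(1/T)$. If $x\le T^{-1/2}$, then $\arctan x\ge x(1-1/T)$, and
$\max_xxe^{-ax}=1/(ea)$ gives $h\le[1+o(1)]\,\pi^3/(2eT)$.

\section{Modes of arbitrary shape}
\label{app:any}

Let $\mathcal F=\max_b|\av{\phi_b|\Phi}|^2/N$ be the best pair coupling
that a given crystal allows with Gaussian beams. We shall prove that
there is a constant $C$, depending only on $t$, such that for all $A$,
$G_\ts$, and $G_\ti$,
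\begin{equation}
1-\mathcal F\le C\,(1-\gc).
\label{eq:stab}
\end{equation}
This completes the proof of Result 2. Indeed, a source with
$\gc\ge1-\varepsilon$ has $h\le N/4L=h_G/\mathcal F$, where $h_G$ is the
brightness of the same crystal with the maximizing Gaussian beams. Those
beams have a loss of at most $C\varepsilon$, so
Appendix~\ref{app:limit} applies to $h_G$, and
$\ln(1/C\varepsilon)\sim\ln(1/\varepsilon)$.

Equation (\ref{eq:stab}) is a stability statement of Kac--Bernstein
type. Related statements, and the device of rotating several copies of a
state, appear in Refs.~\cite{Cuesta20,Briet26}. The second step below is
a stability estimate for Carleman's inequality \cite{Carleman21}; see
also Ref.~\cite{Kulikov22}. We prove the versions needed here.

\subsubsection*{Two copies of the state}
Normalize $N=1$ and put $\varepsilon=1-\gc$. The state $\Psi=\Psi_0$
lies within $\sqrt{2\varepsilon}$ of a normalized product state. Two
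copies of a product state are invariant under the exchange $X$ of the
two signal variables. Hence $X$ moves $\Psi\otimes\Psi$ by at most
$4\sqrt{2\varepsilon}$.

Identify each transverse plane with $\mathbb C$. Then
$(\bm y_\ts,\bm y_\ti,\bm y_\ts',\bm y_\ti')\in\mathbb C^4$, and $U(4)$
acts unitarily on wave functions. Define the real unit vectors
\begin{align}
n_1&=(\sqrt{1-t},-\sqrt t,0,0),\nonumber\\
n_2&=(0,0,\sqrt{1-t},-\sqrt t),\\
n_3&=Xn_1=(0,-\sqrt t,\sqrt{1-t},0),\nonumber
\end{align}
and the rotations $V_j(\tau)=\exp(i\tau n_jn_j^T)$. The maps $V_1$ and
$V_2$ rotate $\bm y$ and $\bm y'$ while fixing $\bm Y$ and $\bm Y'$. By
Eq.~(\ref{eq:state}) they leave $\Psi\otimes\Psi$ unchanged. So
$V_3=XV_1X$ moves it by at most $8\sqrt{2\varepsilon}$.

The $n_j$ are linearly independent, with $n_1\cdot n_2=0$,
$n_1\cdot n_3=t$, and $n_2\cdot n_3=1-t$. For $j=1,2$, commuting
$in_jn_j^T$ once and twice with $in_3n_3^T$ yields
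$n_jn_3^T-n_3n_j^T$ and, modulo the generators, $i(n_jn_3^T+n_3n_j^T)$.
Commuting $in_1n_1^T$ with the two elements for $j=2$ yields the
corresponding two elements for $n_1,n_2$. The Lie algebra generated is
therefore nine-dimensional, and the $V_j$ generate the group $U(3)$ of
the complex span of the $n_j$.

The set of products of at most $k$ rotations $V_j$ is compact. By
Baire's theorem it has an interior point for some $k$, and finitely many
of its translates then cover $U(3)$. So there is an $M$, depending only
on $t$, such that every element of $U(3)$ is a product of at most $M$
rotations. Each element therefore moves $\Psi\otimes\Psi$ by at most
$8M\sqrt{2\varepsilon}$.

Now average over the subgroup $U(2)$ acting on $(\bm y,\bm y')$. It
leaves the factor $A\otimes A$ unchanged and is transitive on spheres.
The average is thus the orthogonal projection $\Pi$ onto functions of
$\kappa+\kappa'$, and
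\begin{equation}
D\equiv\|(1-\Pi)\,\Phi\otimes\Phi\|^2\le128M^2\varepsilon .
\label{eq:D}
\end{equation}

\subsubsection*{Closeness to an exponential}
For any $b$, expand $\Phi$ in the orthonormal Laguerre basis
$\phi_{b,n}=\phi_bL_n(2\kappa\,\mathrm{Re}\,b)$, with coefficients
$a_n$, and let $f(w)=\sum a_nw^n$. By the Laguerre generating function,
the normalized exponentials are, up to phases, the vectors
$\sqrt{1-|w|^2}\sum w^n\phi_{b,n}$ with $|w|<1$. Hence
\begin{equation}
\mathcal F=\max_{|w|<1}\,(1-|w|^2)\,|f(w)|^2 .
\label{eq:Fmax}
\end{equation}
The maximum exists because, for $f\in H^2$, this expression tends to
zero as $|w|\to1$. Choose $b$ to be a maximizer. Then
$|a_0|^2=\mathcal F$, and stationarity at $w=0$ gives $a_1=0$.

The identity
$\sum_jL_j(x)L_{n-j}(x')=L_n^{(1)}(x+x')$, together with the
completeness of the $L_n^{(1)}$, shows that the vectors
$(n+1)^{-1/2}\sum_j\phi_{b,j}\otimes\phi_{b,n-j}$ form an orthonormal
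basis of the range of $\Pi$. So $D$ is the sum over $n$ of the squared
distance from $(a_ja_{n-j})_{j=0}^n$ to the constant vectors. For
$n\ge2$ the first two entries are $a_0a_n$ and 0, which gives
\begin{equation}
D\ge\tfrac12\sum_{n\ge2}|a_0a_n|^2=\tfrac12\mathcal F(1-\mathcal F).
\label{eq:local}
\end{equation}
It remains to exclude a small $\mathcal F$. In the same basis,
\begin{equation}
1-D=\sum_n\frac{|\sum_ja_ja_{n-j}|^2}{n+1}
=\frac1\pi\int_{|w|<1}|f|^4\,\ud^2w .
\end{equation}
Let $f_*(\tau)=\sup_{0\le r<1}|f(re^{i\tau})|$. The Hardy--Littlewood
maximal theorem \cite{Duren} states that
$\int f_*^2\,\ud\tau/2\pi\le C_0\sum|a_n|^2=C_0$, with an absolute
constant $C_0$. Using Eq.~(\ref{eq:Fmax}) and $x=1-|w|^2$,
\begin{equation}
1-D\le\int\frac{\ud\tau}{2\pi}\int_0^\infty\!
\min\Big(f_*^4,\frac{\mathcal F^2}{x^2}\Big)\,\ud x\le2C_0\mathcal F .
\end{equation}
If $D\le1/2$, this and Eq.~(\ref{eq:local}) give
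$1-\mathcal F\le8C_0D$. Otherwise $1-\mathcal F\le2D$ trivially.
Equation (\ref{eq:D}) now gives Eq.~(\ref{eq:stab}).

\section{Finite bandwidth and finite grating constant}
\label{app:band}

The map $f\mapsto A(\bm Y)f(|\bm y|^2/2)/\sqrt{2\pi}$ is an isometry.
For any modes, the collected amplitude at detuning $\nu$ is therefore
$\av{f|\Phi(\cdot+\nu)}$ for a fixed $f$ with $\|f\|\le1$. By
Eq.~(\ref{eq:PW}) it equals $\int g\tilde f^{\,*}e^{i\nu z}\,\ud z$.
Plancherel's theorem gives
$\int B\,\ud\nu=2\pi\int|g\tilde f|^2\,\ud z\le4\pi^2$, which is
Eq.~(\ref{eq:ceiling}).

For the source of Result 1, write $\Phi=c\phi_1+r$ with $r$ orthogonal
to $\phi_1$ and $\|r\|^2=U=\beta c^2$. For $\nu\ge0$,
\begin{equation}
\Phi(\kappa+\nu)=ce^{-\nu}\phi_1(\kappa)+r(\kappa+\nu).
\end{equation}
The first term is collected completely, so the lost rate is at most $U$
at every $\nu\ge0$. The collected amplitude is
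$ce^{-\nu}+\int_0^\infty\phi_1(\kappa)r(\kappa+\nu)\,\ud\kappa$. By
Minkowski's inequality, the integral has an $L^2$ norm in $\nu$ of at
most $\sqrt U\int\phi_1\,\ud\kappa=\sqrt{2U}$. Hence
$\sqrt R\ge c\,\Theta/\sqrt2$ and $1/\Gamma-1\le WU/R$, which is
Eq.~(\ref{eq:band}).

For $\sigma=\xi$, Eq.~(\ref{eq:ubounds}) gives
$e^u=4\sigma[1+O(\ln\xi/\xi)]$, and so $\beta=O(\xi^{-2})$. With
$W=\ln\xi$ we have $\Theta=1-O(1/\xi)$, and Eq.~(\ref{eq:both}) follows.

Finally, let $0<\delta<1$ and $\nu=0$, and keep the same Rayleigh range
for all three beams. Then $A\propto e^{-(1-\delta)|\bm Y|^2/2}$, and the
state is $Q\Phi$, where $Qf=A(\bm Y)f(\kappa)/\sqrt{2\pi}$ with
$\kappa=(|\bm y|^2+\delta|\bm Y|^2)/2$. Integration over $\bm Y$ gives
\begin{equation}
\av{Qf|Qf'}=\int_0^\infty\!\big(1-e^{-2\kappa(1-\delta)/\delta}\big)
f^*f'\,\ud\kappa .
\end{equation}
The state $Q\phi_1$ is proportional to
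$e^{-(|\bm y_\ts|^2+|\bm y_\ti|^2)/2}$, the product of the fiber modes,
and its squared norm is $1-\delta$. The lost rate is thus at most
$\|Qr\|^2\le U$. Since $r$ is orthogonal to $\phi_1$,
\begin{equation}
|\av{Q\phi_1|Qr}|\le\big\|e^{-2\kappa(1-\delta)/\delta}\phi_1\big\|
\sqrt U=\sqrt{\frac{\delta U}{2-\delta}} .
\end{equation}
The collected amplitude is $\av{Q\phi_1|Q\Phi}/\sqrt{1-\delta}$, and
Eq.~(\ref{eq:delta}) follows.

\begin{thebibliography}{99}
\bibitem{BK68} G. D. Boyd and D. A. Kleinman, J. Appl. Phys.
\textbf{39}, 3597 (1968).
\bibitem{LT05} D. Ljunggren and M. Tengner, Phys. Rev. A \textbf{72},
062301 (2005).
\bibitem{Palacios11} S. Palacios, R. de J. Le\'on-Montiel, M. Hendrych,
A. Valencia, and J. P. Torres, Opt. Express \textbf{19}, 14108 (2011).
\bibitem{Smirr13} J.-L. Smirr, M. Deconinck, R. Frey, I. Agha,
E. Diamanti, and I. Zaquine, arXiv:1108.5884.
\bibitem{BSF23} B. Baghdasaryan, F. Steinlechner, and S. Fritzsche,
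Phys. Rev. A \textbf{108}, 023718 (2023).
\bibitem{Bennink10} R. S. Bennink, Phys. Rev. A \textbf{81}, 053805
(2010).
\bibitem{Dixon14} P. B. Dixon \textit{et al.}, Phys. Rev. A \textbf{90},
043804 (2014).
\bibitem{SG26a} C. Sevilla-Guti\'errez, V. R. Kaipalath, and
F. Steinlechner, arXiv:2602.23238.
\bibitem{SG26b} C. Sevilla-Guti\'errez, P. S. Chauhan, V. R. Kaipalath,
and F. Steinlechner, arXiv:2606.23836.
\bibitem{LS07} N. Lastzka and R. Schnabel, Opt. Express \textbf{15},
7211 (2007).
\bibitem{Major08} H. E. Major, C. B. E. Gawith, and P. G. R. Smith, Opt.
Commun. \textbf{281}, 5036 (2008).
\bibitem{Phillips13} C. R. Phillips \textit{et al.}, J. Opt. Soc. Am. B
\textbf{30}, 1551 (2013).
\bibitem{Akopyan16} R. R. Akopyan, Trudy Inst. Mat. Mekh. UrO RAN
\textbf{22}(4), 29 (2016).
\bibitem{BLS18} L. Baratchart, J. Leblond, and F. Seyfert, Sb. Math.
\textbf{209}, 922 (2018).
\bibitem{OT98} T. Ozawa and Y. Tsutsumi, Differential Integral Equations
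\textbf{11}, 201 (1998).
\bibitem{Duren} P. L. Duren, \textit{Theory of $H^p$ Spaces} (Academic
Press, New York, 1970).
\bibitem{Cuesta20} J. Cuesta, J. Math. Phys. \textbf{61}, 022201 (2020).
\bibitem{Briet26} J. Bri\"et, D. Castro-Silva, M. Walter, and
F. Witteveen, arXiv:2610.06794.
\bibitem{Carleman21} T. Carleman, Math. Z. \textbf{9}, 154 (1921).
\bibitem{Kulikov22} A. Kulikov, Geom. Funct. Anal. \textbf{32}, 938
(2022).
\end{thebibliography}

\end{document}
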